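\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\DeclareMathOperator{\exc}{exc}

\title{A short solution of the $(k+2,k)$-problem\\ of Brown, Erd\H{o}s and S\'os for $k=5,6,7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $f^{(r)}(n;s,k)$ for the largest size of an $r$-uniform hypergraph on $n$ vertices in which any $k$ edges cover more than $s$ vertices. Glock, Kim, Lichev, Pikhurko and Sun [\emph{Canad.\ J.\ Math.}\ 78 (2026), 1566--1608] found the limit of $n^{-2}f^{(r)}(n;rk-2k+2,k)$ for all $r\ge3$ and $k\in\{5,6,7\}$. A later theorem of Chao, Huang and Liu [arXiv:2609.38115] includes all these cases except $(r,k)=(3,6)$, where the limit is $61/330$.

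We give a short proof of the full result. The upper bound $61/330$ comes from a greedy choice of three-edge configurations and two inequalities. The constructions for $k=5,7$ come from repeating one amalgamation step. The only result used without proof is a general packing theorem, on which both earlier proofs also rely.
\end{abstract}

\section{Introduction}

The Tur\'an problem for a family of $r$-uniform hypergraphs (\emph{$r$-graphs}) asks how many edges an $r$-graph on $n$ vertices can have if it contains no member of the family. When the family consists of all $r$-graphs with $k$ edges and at most $s$ vertices, the answer is denoted by $f^{(r)}(n;s,k)$.

Brown, Erd\H{o}s and S\'os~\cite{BES} showed that this function has order $n^2$ when $s=rk-2k+2$. For $r=3$ they conjectured the existence of
\[
\pi(r,k):=\lim_{n\to\infty}n^{-2}f^{(r)}(n;rk-2k+2,k).
\]
Delcourt and Postle~\cite{DP} proved the conjecture, and Shangguan~\cite{Sh} extended it to all $r$. The value of $\pi(r,2)$ is given by R\"odl's packing theorem~\cite{Rodl}. The case $k=3$ is due to Glock~\cite{G} and to Shangguan and Tamo~\cite{ST}, and the case $k=4$ to Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko~\cite{GJKKLP}.

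Our purpose is to give a short proof of the following four theorems of Glock, Kim, Lichev, Pikhurko and Sun~\cite{GKLPS}. The first two concern odd $k$.

\begin{theorem}\label{th:5}
$\pi(r,5)=\frac1{r^2-r-1}$ for all $r\ge3$.
\end{theorem}

\begin{theorem}\label{th:7}
$\pi(r,7)=\frac1{r^2-r-1}$ for all $r\ge3$.
\end{theorem}

For $k=6$, triple systems are exceptional.

\begin{theorem}\label{th:63}
$\pi(3,6)=\frac{61}{330}$.
\end{theorem}

\begin{theorem}\label{th:6r}
$\pi(r,6)=\frac1{r^2-r}$ for all $r\ge4$.
\end{theorem}

Much more is now known for larger $k$. After partial results for even $k$ in~\cite{LS,PS,WZ}, Chao, Huang and Liu~\cite{CHL} determined $\pi(r,k)$ whenever $r\ge4$ or $k$ is odd; the value $\pi(3,9)$ was found independently in~\cite{BPSWZ}. This gives a second proof of Theorems~\ref{th:5}, \ref{th:7} and~\ref{th:6r}. Liu and Wang~\cite{LW} proved that $\pi(3,8)=3/16$, as did Wu and Peng (see~\cite{CWZ}), and Camelo, Wang and Zhao~\cite{CWZ} determined $\pi(3,k)$ for all even $k\ge8$. These results do not include Theorem~\ref{th:63}, for which we know of no proof other than the original one.

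\medskip
\noindent\textbf{Organisation of the paper.} Section~\ref{se:notation} fixes the terminology. Section~\ref{se:overview} describes the arguments and separates what is new from what is borrowed. Sections~\ref{se:lower} and~\ref{se:upper} contain the lower and the upper bounds, and Section~\ref{se:remarks} has some closing comments.

\section{Notation}\label{se:notation}

We write $[m]:=\{1,\dots,m\}$ and shorten $\{x,y\}$ to $xy$, and similarly for triples. Throughout, $r\ge3$ and $b:=\binom r2$. An $r$-graph $S$ is identified with its edge set, $V(S)$ is the union of its edges, and $v(S):=|V(S)|$. We say that $S$ \emph{spans} every pair contained in $V(S)$. The \emph{shadow} of $S$ is the set of pairs contained in an edge of $S$.

The \emph{excess} of a non-empty $r$-graph $S$ is
\[
\exc(S):=v(S)-(r-2)|S|-2,
\]
and $S$ is \emph{tight} if $\exc(S)=0$. A single edge is tight. A tight $r$-graph with two edges is a \emph{diamond}; its edges have exactly two common vertices. The shadow of a diamond has $2b-1$ pairs, and the other $(r-2)^2$ pairs that it spans are its \emph{diagonals}.

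An $r$-graph $G$ is \emph{$k$-admissible} if every $S\subseteq G$ with $1\le|S|<k$ has $\exc(S)\ge0$, and every $S\subseteq G$ with $|S|=k$ has $\exc(S)>0$. (Such $r$-graphs are called $\mathcal G^{(r)}_k$-free in~\cite{GKLPS}.) Finally, $P_{\le t}(G)$ is the set of pairs spanned by some tight subgraph of $G$ with at most $t$ edges.

\section{Overview of the proofs}\label{se:overview}

Most of the length of~\cite{GKLPS} goes into two arguments: the construction for $k\in\{5,7\}$ and $r\ge4$, and the upper bound for $(r,k)=(3,6)$. These are where our main simplifications lie. When we compare with~\cite{CHL}, we refer to the versions of its arguments given in~\cite[Lemmas~3.2 and~4.2]{CWZ}.

For the lower bounds with odd $k$, the aim, set in~\cite{GKLPS}, is an admissible union of diamonds with very few distinct diagonals. Both earlier constructions force the diagonals into a sparse random graph. In~\cite{GKLPS} this requires high-girth clique packings, concentration inequalities and five families of conflicts. The construction of~\cite{CHL} is much shorter, and shares with ours the invariant that small tight subgraphs other than single edges have even size. It uses two layers of randomness, two kinds of bad families, and a connectivity argument for the surviving tight families. We need no auxiliary random graph. We treat the diagonals of a diamond \emph{one at a time}, amalgamating copies of the current $r$-graph along a set which meets each edge in at most one vertex. Parity is then preserved for a trivial reason, and the only probabilistic tool is the deletion argument of~\cite{BES}. Amalgamating over one pair of colour classes at a time is an idea from the partite construction of Ne\v{s}et\v{r}il and R\"odl~\cite{NR}. For $k=6$ we use the examples of~\cite{GKLPS}.

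For the upper bounds, we pass to admissible $r$-graphs as in~\cite{DP,Sh} and then count pairs. When $(r,k)=(3,6)$, the proof in~\cite{GKLPS} merges edges into clusters in three rounds, classifies the clusters, and checks an eight-valued weight function against every type. We do no merging. We set aside a maximal edge-disjoint family of those tight three-edge subgraphs that some further edge meets in two vertices. The tight three-edge subgraphs that remain can overlap in only one way, and all other edges fall into single edges and diamonds. The closest earlier idea is that of Liu and Wang~\cite{LW}, who set aside a maximal edge-disjoint family of tight four-edge subgraphs when $k=8$. The new point is to set aside only the subgraphs that extend by an edge, so that the overlapping ones in the extremal example stay together. Our weights on single edges and diamonds are those of~\cite{GKLPS}, multiplied by $61$.

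For $k=6$ and $r\ge4$, it is enough to observe that every diamond has a private diagonal. For $k\in\{5,7\}$, we count the diagonals inside three-edge trees and trim a large cluster at two ends, as in~\cite{GKLPS}. Cutting the $r$-graph into pieces of at most three edges lets one count handle both values of $k$ and all $r$. This last part is about as long as the forest argument of~\cite{CHL}, which also trims at two ends.

\section{Lower bounds}\label{se:lower}

The following is the only result that we quote. It is~\cite[Theorem~3.1]{GJKKLP}, in the form used in~\cite{GKLPS}.

\begin{theorem}[Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko]\label{th:packing}
If $r\ge3$, $k\ge2$ and $F$ is a non-empty $k$-admissible $r$-graph, then
\[
\liminf_{n\to\infty}n^{-2}f^{(r)}(n;rk-2k+2,k)\ge\frac{|F|}{2\,|P_{\le\lfloor k/2\rfloor}(F)|}.
\]
\end{theorem}

\subsection{Lower bounds in Theorems~\ref{th:5} and~\ref{th:7}}

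Fix a diamond $D_0$. A non-empty $r$-graph $F$ with a colouring $V(F)\to V(D_0)$ is \emph{good} if
\begin{itemize}
\item[(a)] $F$ is an edge-disjoint union of diamonds, each of which the colouring maps isomorphically onto $D_0$;
\item[(b)] every $S\subseteq F$ with $1\le|S|\le7$ has $\exc(S)\ge0$, with equality only if $S$ is a single edge, is one of the diamonds in (a), or has $4$ or $6$ edges.
\end{itemize}
Clearly $D_0$ is good, and a good $r$-graph is both $5$-admissible and $7$-admissible. For a diagonal $p$ of $D_0$, count the pairs that are coloured $p$ and are a diagonal of some diamond of $F$, and let $\rho_p(F)$ be this number divided by $|F|$. By (b), the only tight subgraphs with at most three edges are single edges and the $|F|/2$ diamonds in (a). Hence
\begin{equation}\label{eq:P3}
|P_{\le3}(F)|\le\Big(b-\frac12+\sum_p\rho_p(F)\Big)|F|.
\end{equation}

\begin{lemma}\label{lm:amalgam}
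Let $F$ be good, let $p$ be a diagonal of $D_0$ and let $\varepsilon>0$. There is a good $F'$ with $\rho_p(F')\le\varepsilon$ and with $\rho_q(F')\le\rho_q(F)$ for every diagonal $q$ of $D_0$.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices of $F$ whose colour lies in $p$. As $p$ is a diagonal, each edge of $F$ has at most one vertex in $U$. Fix an integer $C\ge|U|^2/\varepsilon$ and let $m$ be large. Take $2Cm^2$ coloured copies of $F$. In the $i$-th copy, place each $u\in U$ at the point $(u,\varphi_i(u))$ of $U\times[m]$, where the values $\varphi_i(u)\in[m]$ are uniform and independent. All other vertices are private to their copy. Every edge has at least $r-1$ private vertices, so the copies are edge-disjoint.

The \emph{overlap} of a family of sets is the sum of their sizes minus the size of their union; it cannot grow when the sets are replaced by subsets. Call a family of $j$ copies \emph{bad} if $2\le j\le7$ and their vertex sets have overlap at least $2j-1$. If we expose the $j|U|$ random points of $j$ given copies in turn, each repeats an earlier one with conditional probability at most $j/m$. So these copies form a bad family with probability at most $2^{j|U|}(j/m)^{2j-1}$. There are $O(m^{2j})$ families of $j$ copies, and therefore some outcome has only $O(m)$ bad families. Delete one copy from each. For large $m$ we are left with $N\ge Cm^2$ copies, and we let $F'$ be their union.

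Property (a) is inherited. Since $|F'|=N|F|$, no $\rho_q$ has increased. All pairs coloured $p$ lie in $U\times[m]$, so there are at most $|U|^2m^2\le\varepsilon N\le\varepsilon|F'|$ of them.

It remains to check (b). Let $S\subseteq F'$ with $1\le|S|\le7$, and let $S_1,\dots,S_j$ be its non-empty intersections with the copies. No bad family survives, so $v(S)\ge\sum_iv(S_i)-(2j-2)$. In other words,
\begin{equation}\label{eq:super}
\exc(S)\ge\sum_{i=1}^j\exc(S_i)\ge0.
\end{equation}
Suppose that $S$ is tight. If $j=1$, we apply (b) for $F$. If $j\ge2$, then every $S_i$ is tight by~\eqref{eq:super}. No $S_i$ is a single edge, since removing it from $S$ would remove at least $r-1$ vertices and leave a subgraph of negative excess, which we have just excluded. So every $|S_i|$ is even, and $|S|\in\{4,6\}$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{th:5} and~\ref{th:7}]
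Start with $D_0$ and apply Lemma~\ref{lm:amalgam} once for each of its $(r-2)^2$ diagonals. This gives a good $F$ with $\rho_p(F)\le\varepsilon$ for all $p$. By~\eqref{eq:P3} and Theorem~\ref{th:packing}, the lower limit for $k\in\{5,7\}$ is at least $1/(2b-1+2(r-2)^2\varepsilon)$. Now let $\varepsilon\to0$ and note that $2b-1=r^2-r-1$.
\end{proof}

\subsection{Lower bounds in Theorems~\ref{th:63} and~\ref{th:6r}}\label{se:F63}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:63}]
We use the $3$-graph $F$ found in~\cite{GKLPS}. To \emph{hang a diamond} on a pair $xy$ is to add two new vertices $a,a'$ and the edges $aa'x$ and $aa'y$. Start with an edge $e$ and hang two diamonds on each of its three pairs. Then, for each of these six diamonds, hang two diamonds on each of $za$ and $za'$, where $a,a'$ are its new vertices and $z$ is the vertex of $e$ that it misses. In all, $30$ diamonds are hung on $15$ pairs, and $|F|=61$. Call two diamonds hung on the same pair \emph{twins}. By construction, the union of two twins spans none of the other $14$ pairs.

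Given a non-empty $S\subseteq F$, list its non-empty intersections $S_1,\dots,S_j$ with $\{e\}$ and with the $30$ diamonds, in the order of construction. The first is tight, and each later one adds at most two edges and at least two vertices. Thus $\exc(S)\ge0$, and equality forces each $S_i$ with $i\ge2$ to be a whole diamond, hung on a pair spanned by $S_1\cup\dots\cup S_{i-1}$.

If $S$ is tight and $|S|$ is even, then $S_1$ is a diamond as well. So $S_2$ can only be its twin, and $S_3$ cannot exist. Hence $F$ is $6$-admissible, and its only diamonds are the $30$ that we hung. If $S$ is tight and $|S|=3$, then $S$ is an edge together with a diamond hung on one of its pairs. This edge must be $e$, because the twelve pairs $za,za'$ lie in no edge. It follows that $P_{\le3}(F)$ consists of the shadow of $F$ and these twelve pairs. Its size is $3+30\cdot5+12=165$, so Theorem~\ref{th:packing} gives the lower bound $61/330$.
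\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:6r}]
Apply Theorem~\ref{th:packing} to a single edge.
\end{proof}

\section{Upper bounds}\label{se:upper}

\subsection{Common tools}

The reduction to admissible $r$-graphs is due to Delcourt and Postle~\cite{DP} and Shangguan~\cite{Sh}. We include a proof of the version that we need, based on their idea of deleting a largest dense configuration.

\begin{lemma}\label{lm:reduce}
Let $k\ge3$ and $c>\frac1{2(r-2)(2r-3)}$. Suppose that, for every $n$, each $k$-admissible $r$-graph on $n$ vertices has at most $cn^2$ edges. Then $f^{(r)}(n;rk-2k+2,k)\le cn^2+O(1)$.
\end{lemma}

\begin{proof}
Put $d:=r-2$. By the assumption on $c$, there is $n_0\ge dk+2$ such that $c(n-2d-1)^2+n/d\le cn^2$ for all $n>n_0$. Let $G$ have $n$ vertices and no $k$ edges on at most $dk+2$ vertices. We show by induction on $n$ that $|G|\le cn^2+\binom{n_0}r$. We may assume that $n>n_0$ and that $G$ is not $k$-admissible. Take the largest $\ell<k$ for which some set $U$ of $d\ell+1$ vertices contains a subgraph $S$ with $\ell$ edges. Note that $\ell\ge2$.

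Consider the edges of $G\setminus S$ that meet $U$, and join two of them if they have a common vertex outside $U$. A connected set of $j$ such edges has at most $dj+1$ vertices outside $U$, so together with $S$ it covers at most $d(\ell+j)+2$ vertices. Hence there is no connected set of $k-\ell$ edges, and every component has $j<k-\ell$ edges. By the maximality of $\ell$, such a component has more than $dj$ vertices outside $U$. Therefore at most $\ell+(n-|U|)/d<n/d$ edges of $G$ meet $U$. Since $|U|\ge2d+1$, deleting $U$ completes the induction.
\end{proof}

The threshold for $c$ equals $1/6$ when $r=3$ and is less than $1/(r^2-r)$ when $r\ge4$. So the lemma applies to the constants in all four theorems. From now on, $k\in\{5,6,7\}$ and $G$ is a $k$-admissible $r$-graph on $n$ vertices.

The next observation is standard; compare~\cite[Lemma~5.1]{GKLPS} and~\cite[Lemma~2.3]{CWZ}.

\begin{lemma}\label{lm:glue}
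Let $S_1,\dots,S_j$ be edge-disjoint tight subgraphs of $G$ with at most $k$ edges in total. Suppose that each $S_i$ with $i\ge2$ shares at least two vertices with $S_1\cup\dots\cup S_{i-1}$. Then each shares exactly two, and the union is tight and has fewer than $k$ edges.
\end{lemma}

\begin{proof}
Adding $S_i$ along $h$ shared vertices changes the excess by $2-h\le0$. The final excess is non-negative, and it would be positive if the union had $k$ edges.
\end{proof}

In particular, two edges of $G$ with a common pair form a diamond. We record two more consequences.
\begin{itemize}
\item[(D1)] If two distinct diamonds share an edge, then their vertex sets meet exactly in that edge. So neither spans a diagonal of the other. Their union, called a \emph{$3$-tree}, is tight and has $3b-2$ pairs in its shadow.
\item[(D2)] In a subgraph with no $3$-tree, each edge lies in at most one diamond. Such a subgraph therefore splits into single edges and diamonds with pairwise disjoint shadows.
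\end{itemize}

\subsection{Upper bounds in Theorems~\ref{th:5} and~\ref{th:7}}\label{se:odd}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{th:5} and~\ref{th:7}]
Choose a maximal family of edge-disjoint $3$-trees and split the remaining edges as in (D2). Call the resulting $3$-trees, diamonds and single edges \emph{pieces}. Every piece \emph{claims} the pairs in its shadow. A $3$-tree, written in one fixed way as a union of two diamonds, also claims the diagonals of these two diamonds. Pieces with one, two and three edges thus claim
\[
b,\qquad 2b-1\qquad\text{and}\qquad 3b-2+2(r-2)^2\ge3b
\]
pairs, respectively. In each case, a piece $X$ claims at least $(b-1)|X|+1$ pairs. If $X$ claims $p$, then we can \emph{trim $X$ towards $p$}: that is, delete one edge so that what remains is either empty or a tight subgraph spanning $p$.

Join two pieces if they claim a common pair, and call the components \emph{clusters}. We show that every cluster has fewer than $k$ edges. If not, take a minimal connected family of pieces with at least $k$ edges. It has at least two pieces, so a spanning tree of it has at least two leaves. Removing a leaf leaves fewer than $k$ edges, so the family has $k$, $k+1$ or $k+2$ edges. Accordingly, trim zero, one or two leaves, each towards the pair joining it to its neighbour. Exactly $k$ edges remain, which contradicts Lemma~\ref{lm:glue}.

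Next we show that a cluster with $m$ edges claims at least $(b-\frac12)m$ pairs. If it has no $3$-tree among its pieces, then it is a single piece by (D2), and the bound holds. Otherwise, list its pieces so that the first is a $3$-tree and each later one is joined to an earlier one. By Lemma~\ref{lm:glue}, each later piece $X$ shares just two vertices with the union of the earlier ones, so it claims at least $(b-1)|X|$ new pairs. As $m\le6$, the total is at least
\[
3b+(b-1)(m-3)=(b-1)m+3\ge(b-\tfrac12)m.
\]

Different clusters claim disjoint sets of pairs. Hence $(b-\frac12)|G|\le\binom n2$, which gives $|G|\le n^2/(r^2-r-1)$. Lemma~\ref{lm:reduce} completes the proof.
\end{proof}

\subsection{Upper bounds for $k=6$}

\subsubsection{Upper bound in Theorem~\ref{th:6r}}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:6r}]
We claim that every diamond $D\subseteq G$ has a diagonal which is spanned by no edge and by no other diamond. Suppose not. As $r\ge4$, we can choose four diagonals $p_1,\dots,p_4$ of $D$ and, for each $i$, a single edge or a diamond $X_i\ne D$ spanning $p_i$. By (D1), each $X_i$ is edge-disjoint from $D$. The $X_i$ are also pairwise edge-disjoint: otherwise some $X_i\cup X_j$ would be a tight subgraph with at most three edges sharing at least three vertices with $D$, contrary to Lemma~\ref{lm:glue}. Among any four numbers from $\{1,2\}$, some add up to $4$. So $D$ and some of the $X_i$ have exactly six edges in total, again contrary to Lemma~\ref{lm:glue}.

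Thus the number of diamonds is at most the number of pairs outside the shadow of $G$. A pair lying in $d\ge1$ edges is the common pair of $\binom d2\ge d-1$ diamonds. Summing over the shadow, we see that $b|G|$ is at most the size of the shadow plus the number of diamonds. Hence $b|G|\le\binom n2$, so $|G|\le n^2/(r^2-r)$, and Lemma~\ref{lm:reduce} applies.
\end{proof}

\subsubsection{Upper bound in Theorem~\ref{th:63}}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:63}]
Now $r=3$, so a diamond has one diagonal. A \emph{triad} is a tight subgraph with three edges; it has five vertices and spans ten pairs. An edge or a diamond \emph{touches} a triad $T$ if it is edge-disjoint from $T$ and has at least two vertices in $V(T)$. By Lemma~\ref{lm:glue}, it then has exactly two. The same lemma and (D1) give three facts, corresponding to $6=3+3$, $6=2+2+2$ and $6=3+1+1+1=3+2+1$.
\begin{itemize}
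\item[(F1)] Edge-disjoint triads span no common pair.
\item[(F2)] A pair is the diagonal of at most two diamonds.
\item[(F3)] At most two edges touch a given triad, and a diamond touching it contains every edge that touches it.
\end{itemize}

Call a triad \emph{open} if some edge of $G$ touches it, and \emph{closed} otherwise. Let $\mathcal O$ be a maximal family of edge-disjoint open triads, and delete their edges from $G$ to obtain $G'$. Let $\mathcal C$ be the family of \emph{all} triads in $G'$. By the maximality of $\mathcal O$, they are closed. Let $R$ consist of the edges of $G'$ that lie in no member of $\mathcal C$.

Since $R$ contains no triad, it splits as in (D2) into single edges and diamonds, which we call its \emph{pieces}. No edge of $G'$ contains the diagonal of a diamond of $R$, as the two would form a triad in $G'$. We put weights on pairs as follows.
\begin{itemize}
\item A single-edge piece gives $55$ to each of its three pairs.
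\item A diamond piece gives $61$ to each of the five pairs in its shadow and $25$ to its diagonal.
\end{itemize}
The total weight is $165|R|$. A pair in the shadow of $R$ gets weight from only one piece, and any other pair gets at most $50$ by (F2). So every pair has weight at most $61$. For a triad $T$, let $w(T)$ be the total weight of the ten pairs that it spans.

\begin{claim}\label{cl:load}
We have $w(T)\le110$ for $T\in\mathcal O$, and $w(T)\le100$ for $T\in\mathcal C$.
\end{claim}

\begin{proof}
A piece that contributes to $w(T)$ touches $T$, and so contributes through just one pair.

Let $T\in\mathcal O$, and let $e$ be an edge touching $T$. By (F3), a contributing diamond contains $e$ and every contributing single edge. Since pieces are edge-disjoint, it is then the only contributor, and $w(T)\le61$. If no diamond contributes, then $w(T)\le2\cdot55$ by (F3).

Let $T\in\mathcal C$. No edge touches $T$, so all contributions come from diagonals of diamonds of $R$. These diagonals lie outside the shadow of $T$, because $T\subseteq G'$. Three triples on five vertices include a diamond, and the third triple contains exactly two vertices of this diamond. If these two form its diagonal, then $T$ spans only two pairs outside its shadow, and at most $2+2$ diamonds contribute by (F2). Otherwise $T$ is a $3$-tree and spans three pairs outside its shadow. Two of them are already diagonals of diamonds in $T$, so at most $1+1+2$ diamonds contribute. In both cases $w(T)\le4\cdot25$.
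\end{proof}

\begin{claim}\label{cl:flower}
The family $\mathcal C$ can be partitioned into groups so that triads in different groups are edge-disjoint and the following holds. If a group has $t$ triads, then $t\le6$, their union has $2t+1$ edges, and exactly $7t+3$ pairs are spanned by at least one of them.
\end{claim}

\begin{proof}
Suppose that distinct $T,T'\in\mathcal C$ share an edge $e$. As $T$ is closed, every edge of $T'\setminus T$ has two vertices outside $V(T)$, and these must be the two vertices of $V(T')\setminus e$. Hence $V(T)\cap V(T')=e$, and $T'$ consists of $e$ and a diamond whose diagonal lies in $e$. In particular, $e$ is determined by $T'$, being its only edge that lies in no diamond of $T'$.

So each triad in $\mathcal C$ shares at most one of its edges with other members of $\mathcal C$. Group the triads by this edge, and let a triad with no shared edge form a group by itself. In a group of $t\ge2$ triads, the vertex sets pairwise meet exactly in the common edge, which gives both counts. Applying (F2) to the three pairs of that edge gives $t\le6$.
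\end{proof}

Define the \emph{slack} of a pair to be $61$ minus its weight. Slacks are non-negative and add up to $61\binom n2-165|R|$. The triads in $\mathcal O$ and the groups in Claim~\ref{cl:flower} partition the edges of $G\setminus R$. Assign to each triad in $\mathcal O$ the ten pairs that it spans, and to each group its $7t+3$ pairs. By (F1), no pair is assigned twice. By Claim~\ref{cl:load}, the pairs assigned to a triad in $\mathcal O$ have total slack at least
\[
61\cdot10-110=500>165\cdot3,
\]
and the pairs assigned to a group of $t\le6$ triads have total slack at least
\begin{equation}\label{eq:flower}
61(7t+3)-100t=165(2t+1)+3(6-t)\ge165(2t+1).
\end{equation}
Hence $61\binom n2-165|R|\ge165|G\setminus R|$, and so $|G|\le\frac{61}{165}\binom n2\le\frac{61}{330}n^2$. Lemma~\ref{lm:reduce} completes the proof.
\end{proof}

\section{Concluding remarks}\label{se:remarks}

Inequality~\eqref{eq:flower} shows where the constant $61/330$ comes from. Equality requires six triads with a common edge, each spanning the diagonals of four further diamonds. This accounts for $13+24\cdot2=61$ edges and $45+24\cdot5=165$ pairs, exactly as in the example of Section~\ref{se:F63}.

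Unlike those of~\cite{CHL}, our arguments are limited to small $k$. For odd $k$, we used $k\le7$ in two essential places: Theorem~\ref{th:packing} then ignores tight subgraphs with four or more edges, and the clusters of Section~\ref{se:odd} have at most six edges. It would be interesting to know whether the distinction between open and closed configurations can also shorten the determination of $\pi(3,k)$ for larger even $k$ in~\cite{CWZ}.

\begin{thebibliography}{99}

\bibitem{BPSWZ} L.~Bodn\'ar, O.~Pikhurko, S.~Sun, Y.~Wang and J.~Zeng, \emph{The quadratic Brown--Erd\H{o}s--S\'os problem for 3-uniform hypergraphs with 8 and 9 edges}, arXiv:2610.03323.

\bibitem{BES} W.~G.~Brown, P.~Erd\H{o}s and V.~T.~S\'os, \emph{Some extremal problems on $r$-graphs}, in: New Directions in the Theory of Graphs, Academic Press, 1973, 53--63.

\bibitem{CWZ} C.~Camelo, Y.~Wang and X.~Zhao, \emph{The $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os for even $k$}, arXiv:2612.44353.

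\bibitem{CHL} T.-W.~Chao, X.~Huang and H.~Liu, \emph{Asymptotics of the Brown--Erd\H{o}s--S\'os problem at integer exponents}, arXiv:2609.38115.

\bibitem{DP} M.~Delcourt and L.~Postle, \emph{The limit in the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os exists for all $k\ge2$}, Proc.\ Amer.\ Math.\ Soc.\ 152 (2024), 1881--1891.

\bibitem{G} S.~Glock, \emph{Triple systems with no three triples spanning at most five points}, Bull.\ Lond.\ Math.\ Soc.\ 51 (2019), 230--236.

\bibitem{GJKKLP} S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn, L.~Lichev and O.~Pikhurko, \emph{On the $(6,4)$-problem of Brown, Erd\H{o}s and S\'os}, Proc.\ Amer.\ Math.\ Soc.\ Ser.~B 11 (2024), 173--186.

\bibitem{GKLPS} S.~Glock, J.~Kim, L.~Lichev, O.~Pikhurko and S.~Sun, \emph{On the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os for $k=5,6,7$}, Canad.\ J.\ Math.\ 78 (2026), 1566--1608; arXiv:2403.04474.

\bibitem{LS} S.~Letzter and A.~Sgueglia, \emph{On a problem of Brown, Erd\H{o}s and S\'os}, arXiv:2312.03856.

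\bibitem{LW} Q.~Liu and C.~Wang, \emph{The limiting density of $(10,8)$-free triple systems}, arXiv:2612.20709.

\bibitem{NR} J.~Ne\v{s}et\v{r}il and V.~R\"odl, \emph{A short proof of the existence of highly chromatic hypergraphs without short cycles}, J.\ Combin.\ Theory Ser.~B 27 (1979), 225--227.

\bibitem{PS} O.~Pikhurko and S.~Sun, \emph{On the quadratic 8-edge case of the Brown--Erd\H{o}s--S\'os problem}, European J.\ Combin.\ 135 (2026), 104364.

\bibitem{Rodl} V.~R\"odl, \emph{On a packing and covering problem}, European J.\ Combin.\ 6 (1985), 69--78.

\bibitem{Sh} C.~Shangguan, \emph{Degenerate Tur\'an densities of sparse hypergraphs II: a solution to the Brown--Erd\H{o}s--S\'os problem for every uniformity}, SIAM J.\ Discrete Math.\ 37 (2023), 1920--1929.

\bibitem{ST} C.~Shangguan and I.~Tamo, \emph{Degenerate Tur\'an densities of sparse hypergraphs}, J.\ Combin.\ Theory Ser.~A 173 (2020), 105228.

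\bibitem{WZ} Y.~Wang and J.~Zeng, \emph{On the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os for even integers $k$}, arXiv:2603.19345.

\end{thebibliography}

\end{document}
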